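\documentclass{article}
\usepackage{amsmath,bm}
\begin{document}

\title{Linear analytical model for entire turbulent boundary layer with spatial energy transfer\\[4pt]
\large from wall asymptotics and energy peak to overshoot of the logarithmic law}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We remove the locality approximation from the analytical description of the turbulent boundary layer (TBL) by momentum and energy balances. With a closure based on the wall-normal velocity, the two nonlinear balances, including viscous and turbulent energy transfer, reduce exactly to one linear equation. Its solution is unique and stable, has the correct power laws at the wall, and minimizes the total dissipation. We give elementary formulas for the mean velocity, Reynolds stress and kinetic energy, with proved error bounds valid at all heights. With three constants taken from the log-law region, the model yields the energy peak, the excess of production over dissipation in the buffer layer, and the overshoot of the mean velocity above the logarithmic law.
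\end{abstract}

\noindent{\small\textbf{Abbreviations:} TBL -- turbulent boundary layer; NSE -- Navier-Stokes equation; DNS -- direct numerical simulations; LPT -- L'vov, Pomyalov and Tiberkevich; rms -- root mean square}

\bigskip

Engineering and environmental applications need explicit profiles of the mean velocity and of the turbulent fluctuations, from the wall up to the logarithmic region. LPT \cite{LPT} obtained such profiles from the momentum and energy balances by equating production and dissipation at every height. This locality approximation leaves the viscous sublayer without fluctuations, and it fails by a factor of 1.8 in the buffer layer. The peak of the kinetic energy appears in \cite{LPT} only after a fitted stress-to-energy ratio is inserted, and the velocity must then be found numerically.

The later analytical profiles \cite{LPPZ,LPR06,LPR08} account for anisotropy and finite Reynolds number, but they also come from local balances; in \cite{LPR06} the transfer is imitated by reducing the dissipation. Models that keep the diffusion of energy are usually solved numerically \cite{Wolf,GO}, or are simplified to give the energy alone and then combined with an empirical mixing length \cite{Absi}. Accurate formulas for the mean velocity are fits \cite{Musker,NC}. A recent closure that also covers pressure gradients \cite{Gao} has 32 fitted parameters and is solved numerically.

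In this paper we keep the energy transfer and still solve the problem analytically. The key point is a closure for which the coupled balances become {\sl exactly linear in the rms turbulent velocity}. To our knowledge, this gives the first elementary profiles of velocity, stress and energy that solve a nonlocal energy balance in the entire layer with a proved accuracy. Like its predecessors, the model is phenomenological. Its assumptions are Eqs.~(\ref{clW}) and (\ref{clE}), and the results are derived from them without uncontrolled approximations.

We use wall units, in which the density, the viscosity and the momentum flux at the wall are equal to unity, and omit the superscript ``$+$''. Let $z$ be the distance to the wall, $V(z)$ the mean velocity, directed along $x$, and $\bm u$, $p$ the velocity and pressure fluctuations. The mean shear, Reynolds stress and kinetic energy are
$$
S=V'\,,\qquad W=-\langle u_xu_z\rangle\,,\qquad K=\tfrac12\langle|\bm u|^2\rangle\,,
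$$
where a prime denotes $d/dz$. As in \cite{LPT}, we consider the layer of constant momentum flux. There the NSE gives two exact balances \cite{Pope}:
\begin{equation}\label{bal}
S+W=1\,,\qquad WS=\epsilon+\Phi'\,.
\end{equation}
Here $\epsilon=\langle|\nabla\bm u|^2\rangle$ is the dissipation rate, and
$$
\Phi=-K'+\big\langle u_z\big(|\bm u|^2/2+p\big)\big\rangle
$$
is the spatial energy flux, which is dropped in the locality approximation.

One part of the dissipation needs no modeling. Write $\bm u=\sqrt{2K}\,\bm n$. Then $\langle|\bm n|^2\rangle=1$ and $\langle\bm n\cdot\partial_z\bm n\rangle=0$, so that
\begin{equation}\label{split}
\epsilon=2\big[(\sqrt K)'\big]^2+2K\langle|\nabla\bm n|^2\rangle\ .
\end{equation}
The first term, familiar from the model of Jones and Launder \cite{JL}, is the whole dissipation at the wall. It replaces the estimate $a^2K/z^2$ of \cite{LPT} and contains no adjustable constant.

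The remaining terms require a velocity scale. Following Durbin \cite{Durbin}, we take the rms wall-normal velocity for this purpose. By incompressibility it grows as $z^2$ near the wall, and it saturates in the log-law region. We assume for its shape the simplest rational function with these limits, $f(z)$. The stress is taken proportional to the product of this velocity and $\sqrt K$:
\begin{equation}\label{clW}
W=c\,f(z)\sqrt K\,,\qquad f(z)=\frac{z^2}{z^2+h^2}\ .
\end{equation}
In the log-law region $W=f=1$, and Eq.~(\ref{clW}) agrees with the LPT relation $W=c^2K$. Closer to the wall it is motivated by DNS. Between $z=98$ and $z=11.8$ the ratio $W/K$ drops from 0.285 to 0.116, whereas the correlation coefficient of $u_x$ and $u_z$ hardly changes \cite[Table 7.2]{Pope}.

Eddies of size $z$ and velocity $\propto f$ have a turnover rate $\propto f/z$ and provide an eddy viscosity $\propto zf$. We use the rate to estimate the last term in Eq.~(\ref{split}). We add the eddy viscosity to the molecular one, both in the flux and in the first term of Eq.~(\ref{split}):
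\begin{equation}\label{clE}
\Phi=-DK'\,,\qquad
\epsilon=2D\big[(\sqrt K)'\big]^2+\frac{c^2f}{\kappa z}\,K\,,\qquad
D\equiv1+\kappa zf\ .
\end{equation}
With this normalization $\kappa$ will be the von K\'arm\'an constant, and the turbulent Prandtl number for energy has its usual value of unity in the log-law region. The model has three positive constants, $\kappa$, $c$ and $h$, as many as the analytical model of \cite{LPT}. We seek a turbulent solution, meaning that $K(0)=0$ and that $K$ is positive and bounded for $z>0$.

Introduce the amplitude $q\equiv c\sqrt K$ and the constant $\lambda\equiv2/c^2$. Then
\begin{equation}\label{obj}
W=fq\,,\quad S=1-fq\,,\quad \Phi=-\lambda Dqq'\,,\quad
\epsilon=\lambda Dq'^2+\frac{fq^2}{\kappa z}\ .
\end{equation}
The terms with $q'^2$ cancel in the sum $\epsilon+\Phi'$, and every remaining term of the energy balance contains a factor $q$. Dividing by it, we arrive at the basic equation of the model:
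\begin{equation}\label{lin}
\mathcal Lq\equiv\Gamma q-\lambda\,(Dq')'=f\,,\qquad
\Gamma\equiv f^2+\frac f{\kappa z}=\frac{fD}{\kappa z}\ .
\end{equation}
It is linear, although it includes the full back reaction of the turbulence on the shear. If the gradient term is omitted, one gets
\begin{equation}\label{loc}
q_0=\frac f\Gamma=\frac{\kappa z}D\,,\qquad V_0(z)=\int_0^z\frac{dt}{D(t)}\,:\qquad\mbox{local limit.}
\end{equation}
The function $V_0$ is precisely the interpolation formula of Musker \cite{Musker}.

Let us show that Eq.~(\ref{lin}) has exactly one turbulent solution. We use a comparison principle: {\sl if $\chi$ is bounded on $[z_1,\infty)$, $\chi(z_1)\ge0$ and $\mathcal L\chi\ge0$, then $\chi\ge0$}. Indeed, otherwise there is a point at which $\chi<0$ and $\chi'<0$. Beyond this point $D\chi'$ decreases, because $\lambda(D\chi')'\le\Gamma\chi<0$. Since $\int^\infty dz/D$ diverges, $\chi\to-\infty$, a contradiction. Applying the principle to the difference of two solutions, with both signs, gives uniqueness.

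To construct the solution we need two solutions of $\mathcal Lq_\pm=0$:
$$
q_-=\sum_{n=0}^\infty\varphi_n\,,\qquad
q_+(z)=q_-(z)\int_z^\infty\frac{dt}{\lambda Dq_-^2}\,,
$$
$$
\varphi_0=V_0\,,\qquad
\varphi_{n+1}(z)=\frac1\lambda\int_0^z\big[V_0(z)-V_0(t)\big]\,\Gamma\varphi_n\,dt\ .
$$
The series converges for all $z$, since $0\le\varphi_n\le V_0\,(\lambda^{-1}\int_0^z\Gamma V_0\,dt)^n/n!$ by induction. The integral converges because $q_-\ge V_0$. The Wronskian is $\lambda D(q_-'q_+-q_-q_+')=1$. As $Dq_-'$ increases, we have $\lambda Dq_-'q_+\le q_-\int_z^\infty q_-'q_-^{-2}dt=1$, and hence $q_+'\le0$. The exact solution is
\begin{equation}\label{exact}
q(z)=q_+(z)\int_0^zfq_-\,dt+q_-(z)\int_z^\infty fq_+\,dt\ .
\end{equation}
Using $f\le\Gamma\max q_0$, $\Gamma q_\pm=\lambda(Dq_\pm')'$ and the Wronskian, one sees that the integrals converge and that $0<q\le\max q_0$ for $z>0$. Also $q(0)=0$, so that (\ref{exact}) is the turbulent solution.

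Consider its behavior at the wall. The coefficients of Eq.~(\ref{lin}) are analytic there, with $D=1+O(z^3)$ and $\Gamma q-f=O(z^2)$. Hence $q=q_1z+O(z^4)$, where $q_1=\int_0^\infty fq_+dt>0$, and
\begin{equation}\label{wall}
K\simeq\frac{q_1^2}{c^2}\,z^2\,,\qquad W\simeq\frac{q_1}{h^2}\,z^3\,,\qquad
\epsilon(0)=K''(0)=\lambda q_1^2\ .
\end{equation}
These are the power laws and the wall balance that the NSE requires.

Far from the wall $\mathcal Lz^{-n}=z^{-n}[1+O(1/z)]$. One can therefore find, term by term, a cubic polynomial $\Pi$ in $1/z$ with $\mathcal L\Pi-f=O(z^{-4})$. The comparison principle, applied to $Cz^{-4}\pm(q-\Pi)$ with large $z_1$ and $C$, gives $q=\Pi+O(z^{-4})$. By Eq.~(\ref{lin}), $D(q-\Pi)'$ is then a constant plus $O(z^{-3})$, and the constant is zero because $q$ is bounded. Explicitly,
$$
q=1-\frac1{\kappa z}+\frac{q_2}{z^2}+O(z^{-3})\,,\qquad
Dq'=\frac1z+\frac{\kappa^{-1}-2\kappa q_2}{z^2}+O(z^{-3})\,,
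$$
with $q_2=h^2+\kappa^{-2}-\lambda$. Writing Eq.~(\ref{lin}) as $S=q/(\kappa z)-\lambda(Dq')'/f$, we find
\begin{equation}\label{far}
S=\frac1{\kappa z}+\frac{\lambda-\kappa^{-2}}{z^2}
+\frac{(1-4\lambda\kappa^2)\,q_2+2\lambda}{\kappa z^3}+O(z^{-4})\ .
\end{equation}
Thus the logarithmic law $V=\kappa^{-1}\ln z+B+o(1)$ holds, with $K\to c^{-2}$ and $\Phi\to0$.

Between these limits {\sl the kinetic energy has at most one peak}. To see this, write Eq.~(\ref{lin}) as $\lambda(Dq')'=\Gamma(q-q_0)$. It shows that $q\le q_0$ at a maximum of $q$, and $q\ge q_0$ at a minimum. Every maximum is followed by a minimum, because $q'>0$ at large $z$. Two maxima would therefore force $q_0$ to fall, rise and fall again. This is impossible, since $q_0'$ has the sign of $(z^2+h^2)^2-2\kappa h^2z^3$. By Descartes' rule this polynomial is negative on at most one interval of $z>0$.

LPT observed that their mean velocity is accurate in spite of the neglected transfer. In our model the sensitivity of the intercept $B$ to the transfer can be found exactly. Keep the closures for $W$ and $\epsilon$, but replace $\Phi$ by {\sl any} flux $\Phi^*$ that vanishes at the wall and has a limit $\Phi^*_\infty$. It may include, for instance, pressure transport. Let $q^*=q+\delta$ be a resulting bounded amplitude, with $\delta(0)=0$. Equations~(\ref{bal}) imply $S=S^2+\epsilon+\Phi'$, and so
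$$
V^*(z)-\Phi^*(z)=\int_0^z\big[1-2fq^*+\Gamma q^{*2}+\lambda D(q^{*\prime})^2\big]\,dt\ .
$$
The integrand is the total dissipation rate, mean plus turbulent. By Eq.~(\ref{lin}), its part linear in $\delta$ integrates to $2\lambda Dq'\delta$, which vanishes at infinity. Subtracting the same relation for $q$, we obtain
\begin{equation}\label{min}
B^*=B+\Phi^*_\infty+\int_0^\infty\big(\Gamma\delta^2+\lambda D\delta'^2\big)\,dz\ .
\end{equation}
Hence the solution (\ref{exact}) minimizes the total dissipation at a given momentum flux. A change of the flux law that only redistributes energy, $\Phi^*_\infty=0$, affects $K$ at first order in $\delta$. It affects $B$ only at second order, and it can only raise $B$.

The solution is also stable. The nonstationary balances, $\partial_tV=(S+W)'$ and $\partial_tK=WS-\epsilon-\Phi'$, are again linear as long as $K>0$:
$$
\partial_tV=(V'+fq)'\,,\qquad
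\lambda\,\partial_tq=fV'-\frac{fq}{\kappa z}+\lambda(Dq')'\ .
$$
Take disturbances $v$ of $V$ and $\delta$ of $q$, not necessarily small, that vanish at the wall and decay rapidly at infinity. Multiply their equations by $v$ and $\delta$ and integrate. The coupling terms cancel, and
$$
\frac12\frac d{dt}\int_0^\infty(v^2+\lambda\delta^2)\,dz
=-\int_0^\infty\Big(v'^2+\lambda D\delta'^2+\frac{f\delta^2}{\kappa z}\Big)dz\le0\ .
$$

Everything above holds for arbitrary $\kappa$, $c$ and $h$. We now fix them by the properties of the log-law region:
\begin{equation}\label{par}
\kappa=0.384\,,\qquad c^2=2\kappa^2\approx0.295\,,\qquad h=5/\kappa\approx13.02\ .
\end{equation}
The value of $\kappa$ is that of the DNS \cite{LM}. The value of $c^2$ lies in the accepted range 0.28--0.30 and conveniently removes the $z^{-2}$ term in Eq.~(\ref{far}). The choice $\kappa h=5$ will reproduce the intercept $B=4.27$ of \cite{LM}. Equation~(\ref{far}) now gives
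\begin{equation}\label{above}
V-\kappa^{-1}\ln z-B=\frac{73}{2\kappa^3z^2}+O(z^{-3})\,,
\end{equation}
so the logarithmic law is approached {\sl from above}. Such an overshoot is a known feature of the data \cite{NC,Luchini}.

The LPT profile cannot overshoot. Above the viscous sublayer, $z>z_{\rm vs}\approx6$, it obeys $S=z_{\rm vs}^2/z^2+\sqrt W/(\kappa z)$. Together with $\sqrt W\ge1-S$ and $\kappa z_{\rm vs}>1$, this gives $S>1/(\kappa z)$, which means an approach from below.

For practical use one wants elementary functions instead of Eq.~(\ref{exact}). Let
$$
\xi=\frac zh\,,\qquad\alpha=\frac{2\xi}{1+\xi^2}\,,\qquad\beta=\frac{\xi^2-1}{\xi^2+1}\,,
$$
and define
\begin{align}\label{qt}
\tilde q={}&0.5+0.4764\,\alpha+0.2036\,\alpha^2+0.0495\,\alpha^3-0.075\,\alpha^4\nonumber\\
&+\beta\,\big(0.5-0.5764\,\alpha+0.2738\,\alpha^2-0.1\,\alpha^3\big)\ .
\end{align}
These coefficients come from Eq.~(\ref{lin}), as explained below, and not from data. The corresponding profiles are $\tilde K=\tilde q^2/c^2$, $\tilde W=f\tilde q$ and $\tilde V=\int_0^z(1-f\tilde q)\,dt$. The last integral is elementary. With coefficients rounded to six decimals,
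\begin{align}\label{Vt}
\tilde V/h={}&0.1\ln(1+\xi^2)+0.967675\arctan\xi-0.337867\,(1+\beta)\nonumber\\
&+\alpha\,\big(0.2274+0.11885\,\alpha-0.070633\,\alpha^2+0.0125\,\alpha^3\big)\nonumber\\
&+\alpha\beta\,\big(0.211238-0.025083\,\alpha-0.009375\,\alpha^2\big)\ .
\end{align}
We will prove that for the constants (\ref{par}), {\sl at every height $z\ge0$},
\begin{equation}\label{err}
|V-\tilde V|<0.09\,,\qquad|q-\tilde q|<0.024\,,\qquad hD\,|q'-\tilde q'|<0.1\ .
\end{equation}

Denote $d/d\xi$ by a dot. Equation~(\ref{lin}) becomes $(D\dot q)^{\displaystyle\cdot}=25(\Gamma q-f)$. The defect of $\tilde q$ is measured by the function
$$
g(\xi)=D\dot{\tilde q}+25\int_0^\xi(f-\Gamma\tilde q)\,d\xi\,,
$$
which would be constant for the exact solution. Let $g_-$ and $g_+$ be its infimum and supremum, and let $\omega=g_+-g_-$. We first bound $\omega$, and then express the errors through it.

Put $\psi=2\arctan\xi-\pi/2$, so that $\alpha=\cos\psi$ and $\beta=\sin\psi$. Then
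$$
d\xi=\frac{d\psi}{1-\beta}\,,\quad f=\frac{1+\beta}2\,,\quad\Gamma=f^2+\frac\alpha{10}\,,\quad
D\frac d{d\xi}=\Big[1-\beta+\frac52\alpha(1+\beta)\Big]\frac d{d\psi}\ .
$$
Three of the nine coefficients in Eq.~(\ref{qt}) are fixed by $\tilde q(0)=0$ and $\tilde q=1-1/(5\xi)+O(\xi^{-2})$. The latter condition makes $(f-\Gamma\tilde q)/(1-\beta)$ a polynomial in $\alpha$ and $\beta$. Integration gives, without any rounding,
\begin{align*}
g&={\rm const}+E(\alpha)+\beta F(\alpha)+\mu\psi\,,\qquad\mu=4.4566875\,,\\
E&=-0.2054\,\alpha+1.5628\,\alpha^2-4.00055\,\alpha^3+3.61753125\,\alpha^4-0.235\,\alpha^5-0.75\,\alpha^6,\\
F&=-6.96205+3.5320875\,\alpha+0.493175\,\alpha^2-3.866525\,\alpha^3+3.3285\,\alpha^4-\alpha^5.
\end{align*}
These terms nearly cancel. To display the cancellation we use the Chebyshev polynomials $T_n\equiv T_n(2\alpha-1)$, for which $|T_n|\le1$, and the identity
$$
3653\,\psi=\beta G(\alpha)+\int_0^\psi T_6\,d\psi\,,
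$$
$$
G=\frac{86072}{15}-3652\,\alpha+\frac{42496}{15}\alpha^2-\frac{6464}3\alpha^3
+\frac{6144}5\alpha^4-\frac{1024}3\alpha^5\,,
$$
which is checked by differentiation. With coefficients rounded to one decimal,
\begin{align*}
10^4E&={\rm const}-3.1\,T_1+2.3\,T_2-1.4\,T_3-5.0\,T_4-48.5\,T_5-3.7\,T_6\,,\\
10^4\Big(F+\frac{\mu G}{3653}\Big)&=-3.7-4.2\,T_1-0.9\,T_2-257.4\,T_3+100.5\,T_4-27.7\,T_5\ .
\end{align*}
The six free coefficients of $\tilde q$ were chosen to make the first three numbers in each line nearly zero. Summing absolute values, with allowance for the rounding, we get
\begin{equation}\label{om}
\omega\le2\,(0.0065+0.0395)+\pi\mu/3653<0.1\ .
\end{equation}

Now let $e=\tilde q-q$ and $\sigma=g-D\dot e$. The error $e$ is bounded, vanishes at the wall, and satisfies
\begin{equation}\label{sys}
D\dot e=g-\sigma\,,\qquad\dot\sigma=-25\,\Gamma e\ .
\end{equation}
We claim that $g_-\le\sigma\le g_+$. Suppose that $\sigma>g_+$ at some point, so that $\dot e<0$ there. If $e\le0$ at this point, then farther out $e$ is negative and $\sigma$ grows. So $D\dot e$ stays below a negative constant, and $e\to-\infty$. If $e>0$ at this point, then both $e$ and $\sigma$ grow toward the wall, and $e(0)>0$. Both outcomes are impossible, and the case $\sigma<g_-$ is symmetric. Consequently $D|\dot e|\le\omega$, which is the third inequality in (\ref{err}).

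For the velocity we use $f=\Gamma q_0$ and Eq.~(\ref{sys}). Let $\hat\sigma=\sigma-(g_++g_-)/2$, so that $|\hat\sigma|\le\omega/2$. Then
\begin{equation}\label{dV}
\tilde V-V=\frac h{25}\int_0^\xi q_0\dot\sigma\,d\xi
=\frac h{25}\Big[q_0\hat\sigma-\int_0^\xi\hat\sigma\,\dot q_0\,d\xi\Big]\ .
\end{equation}
The modulus of the bracket is at most $(\omega/2)(q_0+\int_0^\xi|\dot q_0|\,d\xi)$, that is, $\omega$ times the total rise of $q_0$ on $[0,\xi]$. The function $q_0$ rises from 0 to 1.68 at $\xi\approx0.555$, falls to 0.99 at $\xi\approx9.8$, and then rises to 1. Its total rise is below 1.7. Hence $|\tilde V-V|<1.7\,h\omega/25<0.089$, which is the first inequality in (\ref{err}).

It remains to bound $e$ itself. Let $e(\xi)>0$, the opposite sign being symmetric, and put $s=\sigma(\xi)$. For any $\eta>\xi$ define
$$
R_-=\int_0^\xi\frac{d\xi}D\,,\qquad
R_+=\int_\xi^\eta\frac{d\xi}D+\Big(25\int_\xi^\eta f^2d\xi\Big)^{-1}.
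$$
Between $\xi$ and the preceding zero of $e$ we have $\sigma\ge s$. Thus $D\dot e\le g_+-s$ there, and $e(\xi)\le(g_+-s)R_-$. Next, let $\xi_*$ be the first zero of $e$ in $[\xi,\eta]$ or, if there is none, the point of its minimum. On $[\xi,\xi_*]$ we have $\sigma\le s$, so that $-D\dot e\le s-g_-$. The second equation in (\ref{sys}) and $\Gamma\ge f^2$ give $25\,e(\xi_*)\int_\xi^\eta f^2d\xi\le s-g_-$. Thus $e(\xi)\le(s-g_-)R_+$. Eliminating $s$,
$$
e(\xi)\le\omega\,\frac{R_-R_+}{R_-+R_+}\le\omega\min\Big(R_+\,,\ \frac{R_-+R_+}4\Big)\ .
$$
Take $\eta=1.9$ for $\xi\le1.2$, and $\eta=\xi+0.7$ otherwise. Both $f$ and $D$ increase, and elementary integration gives
$$
\int_0^{1.9}\frac{d\xi}D<0.84\,,\qquad\int_{1.2}^{1.9}\frac{d\xi}D<0.12\,,\qquad\int_{1.2}^{1.9}f^2d\xi>0.34\ .
$$
So $(R_-+R_+)/4<0.24$ in the first case and $R_+<0.24$ in the second. This completes the proof of (\ref{err}).

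The bounds (\ref{err}) turn values of the elementary formulas into statements about the exact solution. The limit $\xi\to\infty$ in Eq.~(\ref{Vt}) gives
$$
B=4.31\pm0.09\ .
$$
The function $D\dot{\tilde q}$ equals $0.115$ at $\xi=1.1$ and $-0.162$ at $\xi=1.25$. Hence $q'$ changes sign between these points, where $\tilde q\approx1.161$. The energy peak therefore exists, and
$$
K_{\max}=4.57\pm0.2\qquad\mbox{at}\quad14.3<z<16.3\,,
$$
while $K\to3.39$ in the log-law region. The energy flux is directed toward the wall below the peak and away from the wall just above it.

The shear never changes sign. For $\xi\le2$ we have $W\le0.8\max q<1$. For $\xi\ge2$,
$$
25\,\xi\,\big[\mathcal L(1/f)-f\big]=5-\frac6{\xi^3}-\frac{20\,\xi^2}{(1+\xi^2)^2}>0\,,
$$
and the comparison principle gives $q\le1/f$, that is, $S\ge0$.

At $\xi=2.5$, Eq.~(\ref{Vt}) exceeds its logarithmic asymptote by 0.358. The integration by parts (\ref{dV}), now over $[2.5,\infty)$ with $q_0(2.5)=1.062$, bounds the error of this number by $1.08\,h\omega/25<0.057$. Therefore
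\begin{equation}\label{hump}
V-\kappa^{-1}\ln z-B=0.36\pm0.06\qquad\mbox{at}\quad z\approx32.6\ .
\end{equation}
For the local limit (\ref{loc}) the corresponding excess is only 0.01, so this overshoot is produced by the gradient terms of the energy balance. For comparison, Nagib and Chauhan \cite{NC} corrected the Musker profile by an empirical hump of height 0.351 centered at $z=30$. Their baseline is not exactly the logarithm, but the size and position are close to (\ref{hump}). A connection between the reduced shear in this region and the export of energy from the buffer layer was recently inferred from DNS budgets \cite{dip}. Here the overshoot is calculated from the balance equations.

A further test is provided by the point of maximal production, $W=S=1/2$, where the locality approximation is poor. Table~1 compares Eq.~(\ref{qt}) with the analytical LPT model and with published DNS values. The present values are within about 3\% of the DNS, although none of the constants (\ref{par}) was fitted to them.

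\begin{table}[ht]
\centering
\begin{tabular}{lccc}
\hline
 & LPT \cite{LPT} & Eq.~(\ref{qt}) & DNS\\
\hline
Position $z$ & 10.3 & 11.5 & 11.8\\
$W/K$ & 0.28 & 0.114 & 0.116\\
$WS/\epsilon$ & 1 & 1.87 & 1.81\\
\hline
\end{tabular}
\caption{Statistics at the maximum of energy production. The LPT column uses $z_{\rm vs}=6$, $\kappa=0.436$ and $c^2=0.28$. The DNS values are for channel flow at ${\rm Re}=13\,750$ \cite[Table 7.2]{Pope}.}
\end{table}

The model has clear limits. The forms (\ref{clW}) and (\ref{clE}) were chosen with the known structure of the flow in mind, and we have compared them with a few published numbers, not with complete profiles. The bounds (\ref{err}) refer to the exact solution of the model, not of the NSE. The model has no outer scale, so it describes neither the wake nor the slow growth of near-wall fluctuations with the Reynolds number. In particular, Eq.~(\ref{wall}) with $\dot q(0)=2.1056\pm0.1$ gives $\epsilon(0)=0.18\pm0.02$. This improves on the zero value of \cite{LPT}, but it is below the DNS values 0.25 and 0.29 at friction Reynolds numbers 1000 and 5200 \cite{Wei}.

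\textbf{In conclusion}: An analytical description of the TBL does not require the locality approximation. With the closures (\ref{clW}) and (\ref{clE}), the momentum and energy balances with viscous and turbulent transfer are equivalent to the linear Eq.~(\ref{lin}). Its unique turbulent solution is given exactly by Eq.~(\ref{exact}), and to the accuracy (\ref{err}) by the elementary formulas (\ref{qt}) and (\ref{Vt}). With no more constants than the local model \cite{LPT}, it adds the correct wall asymptotics, the energy peak, the imbalance of production and dissipation, and the overshoot of the logarithmic law. The linearity persists for any other shape $f(z)$ and for a variable momentum flux $\mathcal P(z)$, in which case the right-hand side of Eq.~(\ref{lin}) becomes $f\mathcal P$.

\end{document}
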